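\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{theointro}{Theorem 1}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{eg}{\sc Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\N}{\mathrm{N}^{\Omega}}
\newcommand{\rD}{\overline{\Delta}}
\newcommand{\id}{\mathrm{id}}

\title{Filling inner horns in the nerve of a homotopy operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

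\begin{abstract}
Le Grignou showed that, over any commutative ring, the dendroidal nerve takes
strict unital homotopy colored operads to infinity-operads. We give a simpler
proof, which makes no use of the equations satisfied by the components of an
infinity-morphism. In the reduced bar construction, a tree differs from an
inner horn by one element and its differential. Cofreeness provides an image
for the first, and the resulting chain map is a filler. The argument also
classifies the fillers and characterizes the morphisms whose nerve is an inner
fibration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

There are two common ways to say that a composition is associative up to
homotopy. In homological algebra, one lists the homotopies as part of the
structure. This leads to $\mathcal{A}_\infty$-categories and, when operations
have several inputs, to the homotopy operads of Van der Laan \cite{VdL}. In
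higher category theory, one only asks that inner horns have fillers. This leads
to quasi-categories and to the $\infty$-operads of Moerdijk and Weiss
\cite{MW07}.

Nerve functors go from the first kind of structure to the second. Lurie proved
that the nerve of a dg category is a quasi-category
\cite[Section 1.3.1]{HA}, and Faonte did the same for
$\mathcal{A}_\infty$-categories \cite{Fao}. Le Grignou \cite{LG} then
introduced strict unital homotopy colored operads $\PP$ and their dendroidal
nerve
\[
\N(\PP)_T:=\mathrm{Hom}_{\mathsf{suOp}_\infty}(\K\Omega(T),\PP)\ .
\]
Our purpose is to give a simpler proof of his main result
\cite[Theorem 2]{LG}, in the same generality.

\begin{theointro}[Le Grignou]
For every strict unital homotopy colored operad $\PP$, the dendroidal set
$\N(\PP)$ is an $\infty$-operad.
\end{theointro}

The proofs in \cite{Fao}, \cite[Tag 00PW]{Ker} and \cite{LG} work in
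coordinates. A dendrex is a family of elements of $\PP$ indexed by the faces of
a tree $T$, subject to one nonlinear equation for each face. An inner horn
lacks the elements and the equations indexed by $T$ and $T/e$. One sets the
first element to zero and solves the first equation for the second element. The
second equation then remains to be proved. Le Grignou obtains it by expanding
two composites as double sums over subtrees and partitions, applying the
differential again, and cancelling the contributions of the other inner faces.

We work instead with maps into the whole bar construction $\BB\PP$, where the
problem is linear. The faces of $T$ span a dg cooperad $\LL(T)$, those of the
horn span a dg subcooperad $\LL(\Lambda)$, and
\[
\LL(T)=\LL(\Lambda)\oplus\langle x,dx\rangle\ .
\]
To extend a morphism $\LL(\Lambda)\to\BB\PP$, we use cofreeness to choose an
image $y$ of $x$ with the correct decomposition, and we send $dx$ to $dy$. This
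is a chain map by construction. It is a morphism of cooperads because the
decomposition is itself a chain map. Thus no second equation arises. We also
dispense with the coordinate criterion for being a dg morphism, with the
formulas for faces and degeneracies, and with the presentation of a horn by
gluing of faces, which are used in \cite[Sections 2.5, 3.2, 3.3]{LG}.

Several ingredients are not new. Lemma \ref{cofree} is the classical
cofreeness of the tree cooperad \cite[Section 5.8]{LV}. The reduction to
nondegenerate trees in Section \ref{sec:horns} is a coordinate-free form of the
description of dendrices and horns in \cite{LG}, and the filler that we reach
is the same as there. For dg categories, the nerve is expressed through chain
coalgebras in \cite{HL}. For strict operads, horn filling is reduced to a
lifting problem in a single space of operations in \cite[Section 7]{MW09}.
Finally, we were guided by the principle that quasi-cofree coalgebras are
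fibrant \cite{LH,Val}. Our proofs rely on none of these results: apart from the
definitions, everything that we need is proved below.

\medskip
\paragraph*{\bf Layout}
Section \ref{sec:rec} collects the definitions. Section \ref{sec:horns}
translates horns into morphisms of cooperads. Section \ref{sec:fill} contains
the proof of Theorem \ref{main} and two consequences.

\medskip
\paragraph*{\bf Conventions}
\begin{itemize}
\item[$\triangleright$] The ground ring $\K$ is commutative and unital, and
otherwise arbitrary.
\item[$\triangleright$] Complexes are $\mathbb{Z}$-graded, differentials have
degree $-1$, and the suspension $s$ has degree $1$. Signs follow the Koszul
rule.
\item[$\triangleright$] Operads, cooperads and $\Sy$-modules are colored and
symmetric, and arity zero is allowed. Each morphism includes a function on
colors, which we usually leave implicit.
\end{itemize}

\section{Recollections on trees and homotopy operads}\label{sec:rec}

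This section fixes the notation for the two notions that Theorem \ref{main}
relates. The definitions are those of \cite{MW07} and \cite{LG}.

\subsection{Trees and inner horns}

Trees are finite, rooted and nonplanar. The \emph{trivial} tree $|$ has one
edge and no vertex. A \emph{subtree} of $T$ is either a single edge, or a
nonempty connected set of vertices together with all the edges touching them.
It is determined by its root and its leaves. Let $\Omega(T)$ be the free operad
whose colors are the edges of $T$ and whose generators are the vertices. Its
operations are the subtrees with ordered leaves, and they compose by grafting.

A \emph{morphism of trees} $\alpha:S\to T$ is a morphism of operads
$\Omega(S)\to\Omega(T)$. By freeness, it amounts to labeling the edges of $S$
by edges of $T$, and each vertex $v$ of $S$ by a subtree $T_v$ with matching
root and leaves. It is \emph{degenerate} if some $T_v$ is trivial. Otherwise
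$S$ is obtained from a subtree of $T$ by contracting some inner edges, and we
call $\alpha$, taken up to isomorphism, a \emph{face} of $T$.

A \emph{dendroidal set} is a presheaf on the category of trees, and $\Omega[T]$
is the one represented by $T$. Let $e$ be an inner edge of $T$. The \emph{inner
horn} $\Lambda^e[T]\subset\Omega[T]$ is generated by the contractions $T/e'$ of
the inner edges $e'\neq e$, and by the subtrees $T-v$, where $v$ is a vertex
touching exactly one inner edge. Every proper subtree of $T$ lies in some
$T-v$. So a face belongs to the horn if and only if its labels miss a vertex of
$T$ or it contracts an edge other than $e$. In other words,
\begin{equation}\label{missing}
\text{the faces of $T$ outside $\Lambda^e[T]$ are exactly $T$ and $T/e$.}
\end{equation}

\begin{defin}[$\infty$-operad]
A dendroidal set $X$ is an \emph{$\infty$-operad} if each map
$\Lambda^e[T]\to X$ from an inner horn has an extension to $\Omega[T]$, called
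a \emph{filler}.
\end{defin}

\subsection{Cooperads of trees}

An \emph{$\Sy$-module} $\V$ consists of graded $\K$-modules
$\V(c_1,\dots,c_m;c)$, for $m\geq0$ and colors $c_i,c$, with an action of the
permutations of the inputs. The composite $\V\circ\W$ is spanned by the tensors
$v\circ(w_1,\dots,w_k)$ with matching colors, for $k\geq 0$, modulo the action
of $\Sy_k$. When $\V$ and $\W$ have differentials, $\V\circ\W$ has the one
given by the Leibniz rule.

Let $\TT\V$ be the $\Sy$-module of colored trees with vertices labeled
multilinearly by elements of $\V$, modulo isomorphisms. The nontrivial trees
span a summand $\overline{\TT}\V$. We write $\varepsilon$ for the coefficient
of the trivial tree and $\pi:\overline{\TT}\V\to\V$ for the projection onto the
trees with one vertex. Then $\TT\V$ is a cooperad, with counit $\varepsilon$
and decomposition
\[
\Delta t=\sum_r r\circ(t_1,\dots,t_k)\ .
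\]
The sum is over the \emph{cuts} of $t$: here $r$ is a subtree containing the
root edge, and the $t_i$ are the trees standing on its leaves. Any of these may
be trivial. For $t$ nontrivial, let $\rD t$ be the same sum without the terms
$r=|$ and $r=t$. It only involves proper subtrees of $t$.

\begin{defin}[Cooperad of trees]
A \emph{cooperad of trees} is a summand $\CC\subset\TT\V$ obtained by
restricting the underlying colored trees to a class closed under isomorphisms
and subtrees. We put $\overline{\CC}=\CC\cap\overline{\TT}\V$. A \emph{graded
morphism} $F:\CC\to\TT\W$ is a degree zero map of $\Sy$-modules which sends
trivial trees to trivial trees, sends $\overline{\CC}$ into $\overline{\TT}\W$,
and commutes with $\Delta$. The last condition is equivalent to
$\rD F=(F\circ F)\rD$ on $\overline{\CC}$.
\end{defin}

Throughout, the symbol $\circ$ refers to the composite of $\Sy$-modules, and
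composition of maps is written by juxtaposition.

\begin{lemma}[Cofreeness]\label{cofree}\leavevmode
\begin{enumerate}
\item An element $y\in\overline{\TT}\W$ is determined by $\pi y$ and $\rD y$.
\item For each degree zero map of $\Sy$-modules $f:\overline{\CC}\to\W$, there
is a unique graded morphism $F:\CC\to\TT\W$ with $\pi F=f$. It is given by
\begin{equation}\label{partition}
F(t)=\sum_{t=t_1\sqcup\dots\sqcup t_k} f(t_1)\otimes\dots\otimes f(t_k)\ ,
\end{equation}
where $t$ is partitioned into nontrivial subtrees, and each $t_i$ is contracted
to a vertex labeled by $f(t_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keeping the terms of $\rD y$ whose lower tree has one vertex, and grafting them
back together, yields $y-\pi y$. This proves (1). The uniqueness in (2) follows
by induction on the number of vertices. Formula \eqref{partition} commutes with
$\Delta$, because partitioning $t$ and cutting the quotient is the same as
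cutting $t$ and partitioning each piece.
\end{proof}

\subsection{Homotopy operads and their nerve}

A map $\gamma:\overline{\TT}\V\to\V$ of degree $-1$ defines a coderivation of
$\TT\V$: the element $dt$ is the sum, over the nontrivial subtrees $r$ of $t$,
of the trees obtained by contracting $r$ to a vertex labeled by $\gamma(r)$.
Being a coderivation means that $\Delta d=d\Delta$. Since $d$ kills the trivial
trees, we also have $\rD d=d\rD$.

\begin{defin}[Strict unital homotopy colored operad]
A \emph{strict unital homotopy colored operad} $\PP$ is a dg $\Sy$-module
$\mathcal{P}$ equipped with the following data.
\begin{itemize}
\item[$\triangleright$] A map
$\gamma:\overline{\TT}(s\mathcal{P})\to s\mathcal{P}$ of degree $-1$, which
extends the differential of $s\mathcal{P}$ and whose coderivation satisfies
$d^2=0$. The dg cooperad $\BB\PP:=(\TT(s\mathcal{P}),d)$ is the \emph{bar
construction}.
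\item[$\triangleright$] For each color $c$, a \emph{unit}
$u=s\,\id_c\in s\mathcal{P}(c;c)$ of degree $1$. On trees with two vertices,
the lower one being written first, we require
\[
\gamma(u\otimes q)=q\ ,\qquad \gamma(q\otimes u)=-(-1)^{|q|}q\ ,
\]
and $\gamma$ must vanish on all the other trees containing a unit.
\end{itemize}
A \emph{dg morphism} is a graded morphism which commutes with $d$. A graded
morphism $F$ is \emph{unital} if $\pi F$ sends units to units and kills the
trees with at least two vertices which contain a unit. The morphisms
$\PP\rightsquigarrow\QQ$ of the category $\mathsf{suOp}_\infty$ are the unital
dg morphisms $\BB\PP\to\BB\QQ$.
\end{defin}

The linearization $\K\Omega(T)$, placed in degree zero, is an example. Here
$\gamma$ composes the two labels of a tree with two vertices, and is zero on
the other trees. We write $\BB(T)$ for its bar construction. A morphism
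$\alpha:S\to T$ induces $\alpha_*:\BB(S)\to\BB(T)$ by acting on the labels.

\begin{defin}[Dendroidal nerve]
The set $\N(\PP)_T$ consists of the unital dg morphisms $\BB(T)\to\BB\PP$. A
morphism of trees $\alpha$ acts by precomposition with $\alpha_*$.
\end{defin}

\section{Horns as cooperads}\label{sec:horns}

In this section, we identify the maps from a dendroidal subset
$A\subset\Omega[T]$ to $\N(\PP)$ with the dg morphisms out of a cooperad
spanned by the faces in $A$. We first apply the Yoneda argument and then remove
the units.

\subsection{The cooperad of a dendroidal subset}

A tree labeled by operations of $\Omega(T)$ is the same thing as a morphism
$\alpha:S\to T$. Fix an order on the vertices and on the leaves of every tree
$S$. Then $\alpha$ defines an element $[\alpha]\in\BB(T)$, whose degree is the
number of vertices of $S$, and we have $\alpha_*[\beta]=[\alpha\beta]$. Such a
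labeled tree has no nontrivial automorphism, since the inputs of each vertex
have distinct colors. Hence $\BB(T)$ is the free graded $\Sy$-module on the
elements $[\alpha]$, one for each isomorphism class.

\begin{defin}[The cooperads $\BB(A)$ and $\LL(A)$]
Let $\BB(A)\subset\BB(T)$ be spanned by the $[\alpha]$ with $\alpha\in A$, and
let $\LL(A)\subset\BB(A)$ be spanned by the nondegenerate ones. We write
$\LL(T)$ for $\LL(\Omega[T])$.
\end{defin}

Passing to a subtree or contracting an edge preserves membership in $A$, and
also nondegeneracy. So $\BB(A)$ and $\LL(A)$ are cooperads of trees, stable
under $d$.

\begin{lemma}\label{yoneda}
The formula $h(\alpha)=F\alpha_*$ gives a bijection between the unital dg
morphisms $F:\BB(A)\to\BB\PP$ and the maps $h:A\to\N(\PP)$.
\end{lemma}

\begin{proof}
Given $h$, we have to set $F[\alpha]:=h(\alpha)[\id]$. By the naturality of
$h$, this is compatible with isomorphisms, and
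\[
F\alpha_*[\beta]=h(\alpha\beta)[\id]=h(\alpha)[\beta]\ .
\]
So $F\alpha_*=h(\alpha)$. The images of the $\alpha_*$ span $\BB(A)$, so $F$ is
a dg morphism. Finally, a degenerate $\alpha\in A$ factors as $\alpha'\sigma$,
where $\sigma$ erases a vertex labeled by an identity. We have $\alpha'\in A$
because $\sigma$ has a section. Then $F[\alpha]=h(\alpha')[\sigma]$, where
$[\sigma]$ contains a unit, so $F$ is unital because $h(\alpha')$ is.
\end{proof}

\subsection{Removing the units}

\begin{lemma}\label{units}
Every dg morphism $F:\LL(A)\to\BB\PP$ extends uniquely to a unital dg morphism
$\BB(A)\to\BB\PP$.
\end{lemma}

\begin{proof}
Unitality prescribes $\pi F$ on the degenerate trees. So, by Lemma
\ref{cofree}, $F$ has a unique unital graded extension, again denoted by $F$.
We show that it commutes with $d$, by induction on the number of vertices.

Write a tree containing a unit as $a\,u\,b$, where $a$ and $b$ are the possibly
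trivial trees below and above that unit. We have
\begin{align*}
F(a\,u\,b)&=F(a)\,u\,F(b)\ ,\\
d(a\,u\,b)&=(da)\,u\,b-(-1)^{|a|}a\,u\,(db)
 +\varepsilon(a)\,b-(-1)^{|a|}\varepsilon(b)\,a\ .
\end{align*}
The first formula holds because $u$ must form a block by itself in
\eqref{partition}. The second holds in every bar construction. Indeed, the
subtrees avoiding $u$ give the first two terms. The only other contributions
merge $u$ with the vertex above it or below it, with respective signs
$(-1)^{|a|}$ and $-(-1)^{|a|}$, and they cancel when both vertices exist.

By induction, $F$ commutes with $d$ on $a$ and on $b$. It also preserves
$\varepsilon$ and degrees. The two formulas then give
$dF(a\,u\,b)=Fd(a\,u\,b)$.
\end{proof}

Together, the two lemmas provide a bijection
\begin{equation}\label{dictionary}
\mathrm{Hom}\big(A,\N(\PP)\big)\cong
\big\{\text{dg morphisms }\LL(A)\to\BB\PP\big\}\ .
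\end{equation}
By construction, it is compatible with restriction in $A$ and natural in $\PP$.

\section{Filling inner horns}\label{sec:fill}

We now prove the theorem and draw two consequences from its proof. Fix a tree
$T$ with $n\geq2$ vertices and an inner edge $e$. Put $\Lambda:=\Lambda^e[T]$
and $x:=[\id_T]\in\LL(T)$.

\subsection{Existence of fillers}

\begin{lemma}\label{disc}\leavevmode
\begin{enumerate}
\item We have $\LL(T)=\LL(\Lambda)\oplus\langle x,dx\rangle$, where
$\langle x,dx\rangle$ is the free dg $\Sy$-module on $x$.
\item The map $\rD$ sends $\overline{\LL}(T)$ into the summand
$\LL(\Lambda)\circ\LL(\Lambda)$ of $\LL(T)\circ\LL(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{missing}, the generators outside $\LL(\Lambda)$ are $x$ and $[T/e]$.
The element $dx=\sum_{e'}\pm[T/e']$, where $e'$ runs over the inner edges,
equals $\pm[T/e]$ modulo $\LL(\Lambda)$. This gives (1). The labels of a proper
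subtree of a face miss a vertex of $T$, so this subtree belongs to $\Lambda$.
This gives (2).
\end{proof}

\begin{thm}[Le Grignou]\label{main}
For every strict unital homotopy colored operad $\PP$, the dendroidal set
$\N(\PP)$ is an $\infty$-operad.
\end{thm}

\begin{proof}
By \eqref{dictionary}, we have to extend a dg morphism
$F:\LL(\Lambda)\to\BB\PP$ to $\LL(T)$. Extend $\pi F$ by zero on
$\langle x,dx\rangle$. Lemma \ref{cofree} then gives a graded morphism
$G:\LL(T)\to\BB\PP$ extending $F$. By Lemma \ref{disc}(1), there is a unique
map of dg $\Sy$-modules $F':\LL(T)\to\BB\PP$ which extends $F$ and satisfies
$F'(x)=G(x)$. By Lemma \ref{disc}(2), it is a morphism of cooperads as soon as
\[
\rD F'=(F\circ F)\rD\qquad\text{on }\overline{\LL}(T)\ .
\]
Both sides are maps of dg $\Sy$-modules. They agree on
$\overline{\LL}(\Lambda)$ and on $x$, since $F'=G$ there. These generate
$\overline{\LL}(T)$ as a dg $\Sy$-module, so the two sides are equal.
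\end{proof}

\begin{eg}
When $T$ has two vertices, a horn is a pair of composable cycles $p_1,p_2$ of
degree zero. The element $G(x)$ is the tree $sp_1\otimes sp_2$. The missing
face is sent to its differential $\gamma(sp_1\otimes sp_2)$, which is the
suspended composite of $p_1$ and $p_2$.
\end{eg}

\subsection{All the fillers, and inner fibrations}

The proof leaves one free parameter. Similar descriptions of fillers are known
for nilpotent $L_\infty$-algebras \cite{Get} and for higher morphisms of
$\mathcal{A}_\infty$-algebras \cite{Maz}.

\begin{cor}\label{fillers}
Consider a horn $\Lambda\to\N(\PP)$ which colors the leaves of $T$ by
$c_1,\dots,c_m$ and its root by $c$. Then $F'\mapsto\pi F'(x)$ is a bijection
from the set of its fillers to $(s\mathcal{P})(c_1,\dots,c_m;c)_n$.
\end{cor}

\begin{proof}
In the proof of Theorem \ref{main}, we may give $\pi G(x)$ any value. This
shows surjectivity. A filler is determined by $F'(x)$, and
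$\rD F'(x)=(F\circ F)\rD x$ only depends on the horn. Injectivity now follows
from Lemma \ref{cofree}(1).
\end{proof}

From this we recover the lifting statement behind \cite[Theorem 5]{LG}.

\begin{cor}
Let $\Phi:\PP\rightsquigarrow\QQ$ be a morphism, acting on colors by $\phi$.
The map $\N(\Phi)$ has the right lifting property for all inner horn inclusions
if and only if its linear part
\[
\Phi_1:(s\mathcal{P})(c_1,\dots,c_m;c)_n\longrightarrow
(s\mathcal{Q})(\phi c_1,\dots,\phi c_m;\phi c)_n\ ,
\]
that is, the restriction of $\Phi$ to trees with one vertex, is surjective for
all colors and all $n\geq2$.
\end{cor}

\begin{proof}
Fix a horn in $\N(\PP)$, and let $y$ be the value at $x$ of its filler with
parameter $0$. By Lemma \ref{cofree}(1), the filler with parameter $q$ has
value $y+q$. Its image under $\N(\Phi)$ has parameter
$\pi\Phi(y)+\Phi_1(q)$. So every filler of the image horn lifts if and only if
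$\Phi_1$ is surjective for these colors in degree $n$. All colors and all
$n\geq2$ occur: take a tree with $m$ leaves and $n$ vertices, color its edges
as desired, and let $F$ vanish on $\overline{\LL}(\Lambda)$.
\end{proof}

\end{document}
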